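# Janson's strong hypercontractivity for q-circular systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kemp proved that the $q$-Ornstein–Uhlenbeck semigroup on noncommutative holomorphic functions contracts $L^2$ into $L^r$ at Janson's time when $r$ is an even integer. We prove the sharp $L^p\to L^r$ result for all real exponents $1\le p\le r<\infty$ with $r\ge2$. It holds for every $q\in[-1,1)$, including the free and fermionic cases. In contrast with the commutative theory, Janson's time is insufficient whenever $p<r$ and $pr<2$.

## 1. Introduction

Let $(q_{ij})$ be a symmetric matrix with entries in $[-1,1]$, and let $\tau$ be a faithful normal tracial state on a von Neumann algebra. A nonempty family $(c_i)$ in this algebra is a *$q$-circular system* if, for $e_1,\dots,e_k\in\{1,*\}$,

$$
\tau(c_{i_1}^{e_1}\cdots c_{i_k}^{e_k})=\sum_\pi\ \prod_{\{V,W\}\subset\pi\ \text{crossing}}q_{i(V)i(W)}. \tag{1}
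$$

The sum is over the pairings of $\{1,\dots,k\}$ in which each block $V$ joins a letter $c_{i(V)}$ to a letter $c_{i(V)}^*$. Boundedness of $c_i$ forces $q_{ii}<1$.

The main example is $q_{ij}\equiv q\in[-1,1)$ and $c_j=(X_j+\mathrm iY_j)/\sqrt2$, where the $X_j,Y_j$ are orthonormal $q$-Gaussians [BKS]. The case $q=0$ gives Voiculescu's circular system, and $q=-1$ gives fermions.

Let $\mathcal H$ be the unital algebra generated by the $c_i$, without their adjoints. Write $\|f\|_{L^p}=\tau(|f|^p)^{1/p}$. On $\mathcal H$ the $q$-Ornstein–Uhlenbeck semigroup acts by $U_tP(c)=P(e^{-t}c)$. This is well defined because words of different lengths are orthogonal. The problem is to decide when

$$
\|U_tf\|_{L^r}\le\|f\|_{L^p}\qquad\text{for all }f\in\mathcal H. \tag{H}
$$

Such an inequality extends by continuity to the $L^p$-closure of $\mathcal H$.

### Previous results

For commuting complex Gaussians ($q=1$), Janson [J] proved that for $0<p\le r<\infty$, (H) holds exactly when

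$$t\ge t_J(p,r):=\tfrac12\log(r/p).$$

For constant $q<1$ the following was known.

- Carlen and Lieb [CL] for $q=-1$, and Biane [Bi] in general, proved hypercontractivity on the whole von Neumann algebra at Nelson's time $\frac12\log\frac{r-1}{p-1}$. For $1<p<r$ this is strictly larger than $t_J$, and it tends to infinity as $p\downarrow1$.
- Kemp [K] introduced the holomorphic problem and proved (H) at time $t_J$ for $p=2$ and $r$ an even integer.
- Królak [Kr] gave another proof for fermions, and treated $p=2$ and all real $r\ge2$ for a single fermionic generator.

Kemp's theorem is also the result recorded in the recent paper [KM]. To my knowledge, its extension to other exponents has remained open, even for $p=2$, $r=3$.

### New results

**Theorem 1.** Let $(c_i)$ be any $q$-circular system, and let $0<p\le r<\infty$.

**(a)** If $p\ge1$ and $r\ge2$, then (H) holds if and only if $t\ge t_J(p,r)$.

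**(b)** If $p<r$ and $pr<2$, then (H) fails at $t=t_J(p,r)$.

**(c)** If $r\le2$, then (H) holds for $t\ge p^{-2}-r^{-2}$.

Part (a) settles the whole range $2\le p\le r<\infty$, as well as $1\le p\le2\le r<\infty$. By (b), neither of its two thresholds can be lowered while keeping the other. Indeed, for $p=1<r$ Janson's time suffices exactly when $r\ge2$, and for $r=2$ it suffices exactly when $p\ge1$.

Parts (a) and (c) together give a finite contraction time for all $0<p\le r<\infty$, independent of $(q_{ij})$ and of the number of generators. We do not determine the least such time when $p<r$ and either $r<2$ or $p<1$.

### Method

Lindenberger, Müller and Schmuckenschläger [LMS] proved the sharp scalar inequality

$$\Big(|x|^2+\frac p2|y|^2\Big)^{1/2}\le\Big(\int_{\mathbb T}|x+\zeta y|^p\,dm(\zeta)\Big)^{1/p},\qquad 0<p\le2.$$

Their idea is to use Green's formula to turn a $p$-th moment into an integral of $(p-2)$-th powers, and to bound these by an inequality between means. It needs no expansion of powers, so it applies to non-integer exponents.

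In Sections 2 and 3 we carry out this idea for matrices. Applied to polynomials in both $w$ and $\bar w$, it yields a logarithmic Sobolev inequality with *different weights* on $\partial$ and $\bar\partial$ (Proposition 6). We then apply that inequality to $f|f|^{p/2-1}$ with $f$ holomorphic. This function is not holomorphic, but its $\bar\partial$-derivative is at most $|p-2|/(p+2)$ times its $\partial$-derivative. Choosing the weights to match this ratio gives the sharp constant.

Several parts of the framework are standard. The route from matrix convexity to a logarithmic Sobolev inequality follows [BCL, CL]. Integrating such an inequality, also in holomorphic settings, is Gross's method [G1, G2]. The final limit is a variant of Speicher's central limit theorem [S], used as in [Bi, K].

## 2. The Laplacian of a Schatten norm

We use complex $d'\times d$ matrices with $d'\ge d$, and write

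$$\operatorname{tr}=\tfrac1d\operatorname{Tr},\quad |X|=(X^*X)^{1/2},\quad \|X\|_p=(\operatorname{tr}|X|^p)^{1/p},\quad \langle X,Y\rangle=\operatorname{tr}X^*Y.$$

For injective $X$ and $\kappa>-1$, put $J_\kappa(X)=X|X|^{\kappa-1}$. Write the real derivative of $J_\kappa$ at $X$ as $A_\kappa+B_\kappa$, where $A_\kappa$ is complex linear and $B_\kappa$ is conjugate linear.

Choose orthonormal bases in which $X$ is diagonal with entries $s_1,\dots,s_d>0$, and set $s_i=0$ for $i>d$. Matrix entries always refer to these bases. For $x,y>0$ define

$$a_\kappa(x,y)=\frac{x^{\kappa+1}-y^{\kappa+1}}{x^2-y^2},\qquad b_\kappa(x,y)=\frac{x^\kappa y-xy^\kappa}{x^2-y^2},$$

extended by continuity to $x=y$. Also set $a_\kappa(0,y)=y^{\kappa-1}$ and $b_\kappa(0,y)=0$.

**Lemma 2.** We have

$$(A_\kappa Y)_{ij}=a_\kappa(s_i,s_j)Y_{ij},\qquad (B_\kappa Y)_{ij}=b_\kappa(s_i,s_j)\overline{Y_{ji}},$$

where the second expression means $0$ if $i>d$. For $\kappa>0$,

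$$|b_\kappa|\le\frac{|\kappa-1|}{\kappa+1}\,a_\kappa,\qquad a_\kappa^2-b_\kappa^2=a_{2\kappa-1}. \tag{2}$$

*Proof.* The derivative of a smooth function of a Hermitian matrix, at a diagonal matrix, is entrywise multiplication by divided differences [Bh, Theorem V.3.3]. Apply this to $J_\kappa(X)=X(X^*X)^{(\kappa-1)/2}$. For $i\le d$, the $(i,j)$ entry of the derivative in direction $Y$ is

$$s_j^{\kappa-1}Y_{ij}+s_i\,\frac{s_i^{\kappa-1}-s_j^{\kappa-1}}{s_i^2-s_j^2}\,\big(s_iY_{ij}+s_j\overline{Y_{ji}}\big).$$

For $i>d$ only the first term occurs. Collecting terms gives the two formulas.

Both claims in (2) are clear for $x=0$. If $x/y=e^{2\theta}$, then

$$\frac{b_\kappa}{a_\kappa}=\frac{\sinh((\kappa-1)\theta)}{\sinh((\kappa+1)\theta)}.$$

The inequality follows because $\sinh(z)/z$ increases on $(0,\infty)$ and $|\kappa-1|<\kappa+1$. The identity follows from $a_\kappa\pm b_\kappa=(x^\kappa\mp y^\kappa)/(x\mp y)$. ∎

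For $p>0$ define the positive quadratic form

$$Q_p(X;Y)=\frac2p\langle Y,A_{p-1}Y\rangle=\frac2{pd}\sum_{i,j}a_{p-1}(s_i,s_j)|Y_{ij}|^2.$$

For scalars it equals $|X|^{p-2}|Y|^2$, the integrand in [LMS].

On $\mathbb C^n$ let $\partial_\nu,\bar\partial_\nu$ be the Wirtinger derivatives and $\Delta=\sum_\nu\partial_\nu\bar\partial_\nu$. Let $F$ be a smooth function whose values are injective matrices. Put $Y_\nu=\partial_\nu F$ and $Z_\nu=\bar\partial_\nu F$. Then

$$
\Delta\|F\|_p^p=p\operatorname{Re}\langle J_{p-1}(F),\Delta F\rangle
+\sum_\nu\Big[\frac{p^2}4\big(Q_p(F;Y_\nu)+Q_p(F;Z_\nu)\big)+p\operatorname{Re}\langle B_{p-1}Y_\nu,Z_\nu\rangle\Big]. \tag{3}
$$

To see this, note that the first and second derivatives of $\|X\|_p^p$ in direction $W$ are

$$p\operatorname{Re}\langle J_{p-1}(X),W\rangle\quad\text{and}\quad p\operatorname{Re}\langle(A_{p-1}+B_{p-1})W,W\rangle.$$

The two real partial derivatives of $F$ in the $\nu$-th coordinate are $Y_\nu+Z_\nu$ and $\mathrm i(Y_\nu-Z_\nu)$. The form $\langle B_{p-1}Y,Z\rangle$ is symmetric and complex bilinear. So (3) follows from the chain rule. In particular,

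$$\Delta\|F\|_p^p=\frac{p^2}4\sum_\nu Q_p(F;\partial_\nu F)\ge0\qquad\text{for holomorphic }F. \tag{4}$$

The next lemma is the inequality between means that we need.

**Lemma 3.** For $2\le p<\infty$,

$$Q_p(X;Y)\le\|X\|_p^{p-2}\|Y\|_p^2.$$

For $1\le p\le2$ the reverse inequality holds.

*Proof.* Normalize $\|X\|_p=1$. Put $\rho_i=s_i^p$, so that $\frac1d\sum_i\rho_i=1$. For $i\le d'$ and $j\le d$ put $\mu_{ij}=(\rho_i+\rho_j)/2>0$. We have

$$\Big(\frac2p\,a_{p-1}(s_i,s_j)\Big)^{-1}=\int_0^1\big(x\rho_i+(1-x)\rho_j\big)^{2/p-1}dx.$$

The power $2/p-1$ is convex for $p\ge2$ and concave for $1\le p\le2$. By Jensen's inequality,

$$Q_p(X;Y)\le\frac1d\sum_{i,j}\mu_{ij}^{1-2/p}|Y_{ij}|^2\qquad(p\ge2), \tag{5}$$

with the reverse inequality for $1\le p\le2$.

Consider the analytic family $S_zY=(\mu_{ij}^{z/2}Y_{ij})$. If $\operatorname{Re}z=0$, it preserves $\|\cdot\|_2$. If $\operatorname{Re}z=1$, then

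$$\|S_zY\|_2^2=\frac1{2d}\sum_i\rho_i\sum_j|Y_{ij}|^2+\frac1{2d}\sum_j\rho_j\sum_i|Y_{ij}|^2\le\|Y\|_\infty^2,$$

since each row and column has length at most the operator norm $\|Y\|_\infty$. Stein interpolation for Schatten norms gives

$$\|S_{1-2/r}Y\|_2\le\|Y\|_r\qquad(2\le r\le\infty).$$

For $p\ge2$, take $r=p$ and use (5).

For $1\le p\le2$, take $r$ conjugate to $p$. Since $S_{2/p-1}$ is self-adjoint, duality gives $\|S_{2/p-1}W\|_p\le\|W\|_2$. Hence $\|Y\|_p\le\|S_{1-2/p}Y\|_2$, and the reverse of (5) finishes the proof. ∎

## 3. Green's formula

To ensure injectivity we replace a matrix function $F$ by the column

$$F^\varepsilon=\begin{pmatrix}F\\ \varepsilon I_d\end{pmatrix},\qquad |F^\varepsilon|^2=|F|^2+\varepsilon^2.$$

This preserves holomorphy and does not change the norms of derivatives.

Call a smooth function *tame* if it and all its derivatives have at most polynomial growth. If $F$ is a polynomial in $w,\bar w$ with $F^*F\ge\varepsilon^2$, then every real power of $F^*F$ is tame. This follows from the Cauchy integral formula on a contour at distance $\varepsilon^2/2$ from $[\varepsilon^2,\|F(w)\|_\infty^2]$. The same formula bounds derivatives in the exponent and in the coefficients of $F$, locally uniformly. This justifies differentiation under Gaussian integrals below.

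We first give the matrix version of the inequality of [LMS]. It is not needed later, but it shows the mechanism.

**Proposition 4.** For $1\le p\le2$ and all matrices $X,Y$ of the same size,

$$\|X\|_p^2+\frac p2\|Y\|_p^2\le\Big(\int_{\mathbb T}\|X+\zeta Y\|_p^p\,dm(\zeta)\Big)^{2/p}.$$

For $2\le p<\infty$ the reverse inequality holds.

The constant is optimal already for scalars. The case $p=1$ goes back to Haagerup and Pisier [HP]. See [BR, XZL] for related estimates in Schatten classes.

*Proof.* Let $\phi(w)=\|(X+wY)^\varepsilon\|_p^p$ and $M(v)=\int\phi(\sqrt v\zeta)\,dm$. Green's formula gives

$$vM'(v)=\int_0^v\!\!\int_{\mathbb T}(\Delta\phi)(\sqrt s\zeta)\,dm\,ds.$$

So $M$ is nondecreasing by (4). For $p\le2$, Lemma 3 and Jensen's inequality give

$$vM'(v)\ge\frac{p^2}4\|Y\|_p^2\int_0^vM(s)^{1-2/p}ds\ge\frac{p^2}4\|Y\|_p^2\,vM(v)^{1-2/p}.$$

Thus $(M^{2/p})'\ge\frac p2\|Y\|_p^2$. Integrate over $[0,1]$ and let $\varepsilon\to0$. For $p\ge2$ both displayed inequalities reverse. ∎

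Now let $w_1,\dots,w_n$ be independent standard complex Gaussians, with $\mathbb E|w_\nu|^2=1$. Write

$$\mathbb E_v\phi=\mathbb E\,\phi(\sqrt v\,w),\qquad \|F\|_{p,v}=(\mathbb E_v\|F\|_p^p)^{1/p}.$$

The Gaussian form of Green's formula is

$$\frac d{dv}\mathbb E_v\phi(v,\cdot)=\mathbb E_v(\partial_v+\Delta)\phi(v,\cdot), \tag{6}$$

where $\partial_v$ is the derivative in the variance parameter $v$.

For multi-indices $m,l$, let

$$h_{m,l}(v,w)=\frac{e^{-v\Delta}(w^m\bar w^l)}{\sqrt{m!\,l!}}.$$

At $v=1$ these are the complex Hermite polynomials, an orthonormal basis of Gaussian $L^2$. They are annihilated by $\partial_v+\Delta$ and satisfy

$$\partial_\nu h_{m,l}=\sqrt{m_\nu}\,h_{m-e_\nu,l},\qquad \bar\partial_\nu h_{m,l}=\sqrt{l_\nu}\,h_{m,l-e_\nu}.$$

The following is a complex Gaussian counterpart of the matrix-valued hypercontractive inequality of [BRW].

**Proposition 5.** Let $F=\sum F_{m,l}\,h_{m,l}(1,\cdot)$ be a matrix-valued polynomial.

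(i) Let $r\ge2$ and $\delta>0$. Put $\alpha=1+\frac{r-2}2(1+\delta)$ and $\beta=1+\frac{r-2}2(1+\delta^{-1})$. Then

$$\|F\|_{r,1}^2\le\sum_{m,l}\alpha^{|m|}\beta^{|l|}\|F_{m,l}\|_r^2.$$

(ii) If $F$ is holomorphic and $1\le p\le2$, then

$$\|F\|_{p,1}^2\ge\sum_m(p/2)^{|m|}\|F_{m,0}\|_p^2.$$

*Proof.* Put $F_v=\sum F_{m,l}\,h_{m,l}(v,\cdot)$.

(i) Abbreviate $Q=Q_r(X;\cdot)$. By (2) and Cauchy–Schwarz,

$$|\langle B_{r-1}Y,Z\rangle|\le\frac{r-2}2\sqrt{Q(Y)Q(Z)}\le\frac{r-2}4\big(\delta Q(Y)+\delta^{-1}Q(Z)\big).$$

So the bracket in (3), at exponent $r$, is at most $\frac r2\big(\alpha Q(Y_\nu)+\beta Q(Z_\nu)\big)$.

Let $M(v)=\mathbb E_v\|F_v^\varepsilon\|_r^r$ and apply (6). The first term of (3) cancels against the $v$-derivative, because $(\partial_v+\Delta)F_v^\varepsilon=0$. Lemma 3 and Hölder's inequality then give

$$
\begin{aligned}
M'(v)&\le\frac r2\sum_\nu\mathbb E_v\Big[\|F_v^\varepsilon\|_r^{r-2}\big(\alpha\|\partial_\nu F_v\|_r^2+\beta\|\bar\partial_\nu F_v\|_r^2\big)\Big]\\
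&\le\frac r2M(v)^{1-2/r}\sum_\nu\big(\alpha\|\partial_\nu F_v\|_{r,v}^2+\beta\|\bar\partial_\nu F_v\|_{r,v}^2\big).
\end{aligned}
$$

Integrating $(M^{2/r})'$ and letting $\varepsilon\to0$, we obtain

$$\|F_v\|_{r,v}^2\le\|F_{0,0}\|_r^2+\int_0^v\sum_\nu\big(\alpha\|\partial_\nu F_s\|_{r,s}^2+\beta\|\bar\partial_\nu F_s\|_{r,s}^2\big)\,ds. \tag{7}$$

We prove by induction on the degree that, for all $v\geq 0$,

$$\|F_v\|_{r,v}^2\le\sum(\alpha v)^{|m|}(\beta v)^{|l|}\|F_{m,l}\|_r^2.$$

This is clear for constants. By the induction hypothesis applied to the derivatives of $F$, the integrand in (7) is at most

$$\sum_{(m,l)\ne(0,0)}(|m|+|l|)\,\alpha^{|m|}\beta^{|l|}s^{|m|+|l|-1}\|F_{m,l}\|_r^2.$$

Integration completes the induction. Take $v=1$.

(ii) Here $F_v=F$. Use (4), the lower bound in Lemma 3, and the reverse Hölder inequality

$$\mathbb E[U^{p-2}V^2]\ge(\mathbb EU^p)^{1-2/p}(\mathbb EV^p)^{2/p}\qquad(U>0,\ V\ge0).$$

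The same computation gives

$$\|F\|_{p,v}^2\ge\|F_{0,0}\|_p^2+\frac p2\int_0^v\sum_\nu\|\partial_\nu F\|_{p,s}^2\,ds.$$

The same induction, with the inequalities reversed, proves (ii). ∎

## 4. Strong hypercontractivity in a matrix model

Fix signs $\epsilon_{\lambda\nu}=\epsilon_{\nu\lambda}\in\{\pm1\}$ for distinct $\lambda,\nu\le n$, and let $d=2^n$. Define $u_\nu\in M_2^{\otimes n}$ as the tensor product with

- $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ in position $\nu$,
- $\operatorname{diag}(1,\epsilon_{\lambda\nu})$ in each position $\lambda<\nu$,
- the identity in the remaining positions.

These are self-adjoint unitaries with $u_\lambda u_\nu=\epsilon_{\lambda\nu}u_\nu u_\lambda$. The ordered products $u_S=\prod_{\nu\in S}u_\nu$, for $S\subset\{1,\dots,n\}$, are orthonormal.

Call $G:\mathbb C^n\to M_d$ *graded* if $G=\sum_Sg_S\,u_S$, where the scalar function $g_S$ is odd in $w_\nu$ for $\nu\in S$ and even in $w_\nu$ for $\nu\notin S$. The graded functions form a unital $*$-algebra containing each $w_\nu u_\nu$. Since $g_S=\operatorname{tr}(u_S^*G)$, this algebra is closed under pointwise limits. By polynomial approximation it is closed under continuous functional calculus of self-adjoint elements.

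A *graded column* is a finite column of graded functions. Let $G$ be one, with Hermite coefficients $G_{m,l}=\mathbb E[G\,\overline{h_{m,l}(1,\cdot)}]$. By parity, $G_{m,l}$ is a column of scalar multiples of the single unitary $u_S$, where $S=\{\nu:m_\nu+l_\nu\text{ is odd}\}$. Thus $|G_{m,l}|$ is scalar, and

$$\|G_{m,l}\|_p=\|G_{m,l}\|_2\qquad\text{for every }p>0. \tag{8}$$

For a positive matrix function $R$ put

$$\operatorname{Ent}(R)=\mathbb E\operatorname{tr}(R\log R)-(\mathbb E\operatorname{tr}R)\log(\mathbb E\operatorname{tr}R).$$

**Proposition 6.** For every tame graded column $G$ and every $\delta>0$,

$$\operatorname{Ent}(|G|^2)\le\sum_\nu\mathbb E\Big[(1+\delta)\|\partial_\nu G\|_2^2+(1+\delta^{-1})\|\bar\partial_\nu G\|_2^2\Big].$$

*Proof.* First let $G$ be a nonzero polynomial. Proposition 5(i) and (8) give

$$\|G\|_{r,1}^2\le\sum\alpha^{|m|}\beta^{|l|}\|G_{m,l}\|_2^2\qquad(r\ge2),$$

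with equality at $r=2$. The derivative of the left side at $r=2$ is $\frac12\operatorname{Ent}(|G|^2)$. Comparing right derivatives gives

$$\operatorname{Ent}(|G|^2)\le\sum_{m,l}\big((1+\delta)|m|+(1+\delta^{-1})|l|\big)\|G_{m,l}\|_2^2. \tag{9}$$

For tame $G$, the Hermite partial sums are graded columns. They converge to $G$ in $L^2$, and almost everywhere along a subsequence. Since $x\log x\ge-1/e$, Fatou's lemma extends (9) to $G$.

By Gaussian integration by parts, the $(m-e_\nu,l)$ coefficient of $\partial_\nu G$ is $\sqrt{m_\nu}\,G_{m,l}$, and similarly for $\bar\partial_\nu G$. Parseval's identity now identifies the right side of (9) with the stated expression. ∎

Put $\omega(p)=\max(1,4/p^2)$.

**Proposition 7.** Let $F$ be a graded column that is a holomorphic polynomial, with $F^*F\ge\varepsilon^2>0$. For every $p>0$,

$$\operatorname{Ent}(|F|^p)\le\omega(p)\,\mathbb E\,\Delta\|F\|_p^p.$$

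*Proof.* By continuity we may assume $p\ne2$. Put

$$\kappa=\frac p2,\qquad \delta=\frac{|\kappa-1|}{\kappa+1}\in(0,1),\qquad G=J_\kappa(F).$$

Then $G$ is a tame graded column and $|G|^2=|F|^p$. Since $F$ is holomorphic,

$$\partial_\nu G=A_\kappa\partial_\nu F,\qquad \bar\partial_\nu G=B_\kappa\partial_\nu F.$$

Let $C=\frac{1+\delta}{1-\delta}=\max(\kappa,\kappa^{-1})$. The inequality in (2) gives

$$C(a_\kappa^2-b_\kappa^2)-(1+\delta)a_\kappa^2-(1+\delta^{-1})b_\kappa^2=\frac C\delta\,(\delta^2a_\kappa^2-b_\kappa^2)\ge0.$$

The identity in (2) gives $a_\kappa^2-b_\kappa^2=a_{p-1}$. Also, by symmetry of $b_\kappa$,

$$\|B_\kappa Y\|_2^2=\frac1d\sum_{i,j}b_\kappa(s_i,s_j)^2|Y_{ij}|^2.$$

Therefore, at every point and for every $Y$,

$$(1+\delta)\|A_\kappa Y\|_2^2+(1+\delta^{-1})\|B_\kappa Y\|_2^2\le\frac Cd\sum_{i,j}a_{p-1}(s_i,s_j)|Y_{ij}|^2=C\kappa\,Q_p(F;Y).$$

Proposition 6 and (4) now give

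$$\operatorname{Ent}(|F|^p)\le C\kappa\sum_\nu\mathbb E\,Q_p(F;\partial_\nu F)=\frac C\kappa\,\mathbb E\,\Delta\|F\|_p^p.$$

Finally, $C/\kappa=\omega(p)$. ∎

**Proposition 8.** Let $f$ be a graded holomorphic polynomial, $0<p\le r<\infty$ and $v>0$. Then $\|f\|_{r,v}\le\|f\|_{p,1}$ in each of the following cases:

(i) $p\ge1$, $r\ge2$ and $v\le p/r$;

(ii) $r\le2$ and $v\le\exp(2r^{-2}-2p^{-2})$.

*Proof.* Let $M(s,v)=\mathbb E_v\|f^\varepsilon\|_s^s$. By (4) and (6), $M$ is nondecreasing in $v$, so it suffices to treat the largest allowed $v$.

Apply Proposition 7 at exponent $s$ to $w\mapsto f^\varepsilon(\sqrt v\,w)$. By (6), the result is

$$s\frac{\partial M}{\partial s}-M\log M\le\omega(s)\,v\frac{\partial M}{\partial v}.$$

Set $v(s)=\exp\big(-\int_p^s\omega(x)\,dx/x\big)$. Then

$$\frac d{ds}\,\frac{\log M(s,v(s))}s=\frac1{s^2M}\Big(s\frac{\partial M}{\partial s}-M\log M-\omega(s)\,v\frac{\partial M}{\partial v}\Big)\le0.$$

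Integrating and letting $\varepsilon\to0$ gives $\|f\|_{r,v(r)}\le\|f\|_{p,1}$.

For $r\le2$ we have $v(r)=\exp(2r^{-2}-2p^{-2})$, which proves (ii). For $p\ge2$ we have $v(r)=p/r$, which proves (i) in that range.

Finally let $1\le p\le2\le r$. Apply the case $(2,r)$ to $f(\sqrt{p/2}\,\cdot)$, and then use (8) and Proposition 5(ii):

$$\|f\|_{r,p/r}^2\le\|f\|_{2,p/2}^2=\sum_m(p/2)^{|m|}\|f_{m,0}\|_p^2\le\|f\|_{p,1}^2.\qquad∎$$

## 5. Passage to q-circular systems

A polynomial involves only finitely many generators, say $c_1,\dots,c_N$. For $L\ge1$, use the model of Section 4 with indices $(i,\ell)$, where $i\le N$ and $\ell\le L$. Put

$$C_i^{(L)}(w)=L^{-1/2}\sum_{\ell=1}^Lw_{(i,\ell)}\,u_{(i,\ell)}.$$

**Lemma 9.** The signs can be chosen so that, along a sequence $L\to\infty$, all $*$-moments of $(C_i^{(L)})$ with respect to $\mathbb E\operatorname{tr}$ converge to those of $(c_i)$.

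*Proof.* Choose the signs at random, independently for each unordered pair of distinct indices $(i,\ell),(j,\ell')$, with mean $q_{ij}$. Expand a $*$-moment of length $k$ as $L^{-k/2}$ times a sum over $k$-tuples of indices. The summands are bounded by a constant depending only on $k$.

A term vanishes if some index occurs exactly once. There are $O(L^{(k-1)/2})$ tuples with no such index but with some index occurring at least three times. They contribute $O(L^{-1/2})$, uniformly in the signs.

In the remaining tuples each index occurs exactly twice, which defines a pairing $\pi$. The Gaussian expectation is $1$ if $\pi$ is one of the pairings in (1), and $0$ otherwise. The trace of the product of unitaries is the product of the signs attached to the crossing pairs of blocks. Its mean over the signs is the weight of $\pi$ in (1).

For each admissible $\pi$ there are $(1+o(1))L^{k/2}$ tuples. Two of the sign products are independent unless their tuples share an index, and this happens for $O(L^{k-1})$ pairs of tuples. So the contribution of $\pi$ has variance $O(1/L)$, and its mean tends to the weight of $\pi$.

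Each $*$-moment therefore converges in probability to (1). There are countably many $*$-moments, so along a subsequence they all converge almost surely. Fix one such realization of the signs. ∎

**Proof of Theorem 1(c) and of sufficiency in (a).** Let $P$ be a noncommutative polynomial. By Lemma 9, the spectral distributions of $|P(C^{(L)})|^2$ under $\mathbb E\operatorname{tr}$ converge in moments to that of $|P(c)|^2$. The limit has compact support, so they converge weakly. Boundedness of the higher moments gives uniform integrability of every positive power. Hence

$$\|P(C^{(L)})\|_{s,1}\longrightarrow\|P(c)\|_{L^s}\qquad(0<s<\infty).$$

The function $P(C^{(L)})$ is a graded holomorphic polynomial, and

$$\|P(C^{(L)})\|_{r,e^{-2t}}=\|P(e^{-t}C^{(L)})\|_{r,1}.$$

Apply Proposition 8 with $v=e^{-2t}$ and pass to the limit. ∎

## 6. Lower bounds

Fix a generator $c=c_i$ and put $q=q_{ii}<1$.

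**Lemma 10.** For fixed $p>0$ and real $\eta\to0$,

$$\log\|e^{\eta c}\|_{L^p}=\frac p4\eta^2-\frac{1-q}{96}(p^3+2p)\,\eta^4+O(|\eta|^5).$$

*Proof.* Let $S=c+c^*$, $D=[c^*,c]$ and $H=\log(e^{\eta c^*}e^{\eta c})$. The Baker–Campbell–Hausdorff series gives

$$H=\eta S+\frac{\eta^2}2D+\frac{\eta^3}{12}[c^*-c,D]+O(\eta^4).$$

All terms of the series after the first are sums of commutators, so $\tau(H)=0$. By (1), odd moments vanish and

$$\tau(S^2)=2,\quad \tau(S^4)=4(2+q),\quad \tau(D^2)=2(1-q),\quad \tau(S^2D)=0.$$

Moreover,

$$\tau\big(S[c^*-c,D]\big)=\tau\big([S,c^*-c]D\big)=-2\tau(D^2).$$

Thus, up to errors $O(|\eta|^5)$,

$$\tau(H^2)=2\eta^2-\frac{1-q}6\eta^4,\qquad \tau(H^3)=0,\qquad \tau(H^4)-3\tau(H^2)^2=-4(1-q)\eta^4.$$

The cumulant expansion gives

$$\log\tau(e^{pH/2})=\frac{p^2}4\eta^2-(1-q)\Big(\frac{p^2}{48}+\frac{p^4}{96}\Big)\eta^4+O(|\eta|^5).$$

Since $\|e^{\eta c}\|_{L^p}^p=\tau(e^{pH/2})$, dividing by $p$ proves the lemma. ∎

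**Proof of Theorem 1(b) and of necessity in (a).** Suppose (H) holds. The exponential series converges in norm, so

$$\|e^{e^{-t}\eta c}\|_{L^r}\le\|e^{\eta c}\|_{L^p}\qquad\text{for all }\eta.$$

Comparing the $\eta^2$ terms in Lemma 10 gives $re^{-2t}\le p$, that is, $t\ge t_J(p,r)$. This completes (a).

At $t=t_J(p,r)$ the $\eta^2$ terms cancel, and Lemma 10 gives

$$\log\frac{\|e^{\sqrt{p/r}\,\eta c}\|_{L^r}}{\|e^{\eta c}\|_{L^p}}=\frac{(1-q)p^2}{96}\,(r-p)\Big(\frac2{pr}-1\Big)\eta^4+O(|\eta|^5).$$

If $p<r$ and $pr<2$, this is positive for small $\eta\ne0$, so (H) fails. This proves (b). ∎

## References

[BCL] K. Ball, E. Carlen, E. Lieb, *Sharp uniform convexity and smoothness inequalities for trace norms*, Invent. Math. 115 (1994).

[Bh] R. Bhatia, *Matrix Analysis*, Springer, 1997.

[Bi] P. Biane, *Free hypercontractivity*, Comm. Math. Phys. 184 (1997).

[BKS] M. Bożejko, B. Kümmerer, R. Speicher, *q-Gaussian processes: non-commutative and classical aspects*, Comm. Math. Phys. 185 (1997).

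[BR] G. Blower, T. Ransford, *Complex uniform convexity and Riesz measures*, Canad. J. Math. 56 (2004).

[BRW] A. Ben-Aroya, O. Regev, R. de Wolf, *A hypercontractive inequality for matrix-valued functions with applications to quantum computing and LDCs*, FOCS 2008.

[CL] E. Carlen, E. Lieb, *Optimal hypercontractivity for Fermi fields and related non-commutative integration inequalities*, Comm. Math. Phys. 155 (1993).

[G1] L. Gross, *Logarithmic Sobolev inequalities*, Amer. J. Math. 97 (1975).

[G2] L. Gross, *Hypercontractivity over complex manifolds*, Acta Math. 182 (1999).

[HP] U. Haagerup, G. Pisier, *Factorization of analytic functions with values in non-commutative L₁-spaces and applications*, Canad. J. Math. 41 (1989).

[J] S. Janson, *On hypercontractivity for multipliers on orthogonal polynomials*, Ark. Mat. 21 (1983).

[K] T. Kemp, *Hypercontractivity in non-commutative holomorphic spaces*, Comm. Math. Phys. 259 (2005); arXiv:math/0410534.

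[KM] T. Kemp, A. Miyagawa, *The strong Haagerup inequality for q-circular systems*, arXiv:2409.03177.

[Kr] I. Królak, *Optimal holomorphic hypercontractivity for CAR algebras*, Bull. Pol. Acad. Sci. Math. 58 (2010).

[LMS] A. Lindenberger, P. F. X. Müller, M. Schmuckenschläger, *Sharp complex convexity estimates*, arXiv:1901.07926.

[S] R. Speicher, *A non-commutative central limit theorem*, Math. Z. 209 (1992).

[XZL] Y. Xu, W. Zhang, Q. Liu, *Further results on the isometric embeddability of $S_q^m$ into $S_p^n$*, arXiv:2609.37504.
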